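# A short proof of the Liu–Royer–Wu theorem on extreme values of automorphic $L$-functions at 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, valid in a wider range, of the theorem of Liu, Royer and Wu on large and small values of $L(1,f)$. It uses no zero-density theorem, no complex moments and no saddle-point integral.

**Contents**

§ 1. Introduction
§ 2. Preliminary lemmas
§ 3. Estimate of $\phi'(s)$
§ 4. Proof of Theorem 3
§ 5. Proof of Theorem 2
§ 6. Proof of Theorem 1
References

## § 1. Introduction

For an even integer $k\ge16$, let ${\rm H}_k^*(1)$ be the set of normalised Hecke eigencuspforms of level 1 and weight $k$. To each such form $f$ is attached
$$L(s,f)=\sum_{n\ge1}\lambda_f(n)n^{-s}=\prod_p\big(1-\lambda_f(p)p^{-s}+p^{-2s}\big)^{-1}\qquad(\Re s>1).$$
Let $F_k(t)$ and $G_k(t)$ be the proportions of forms satisfying, respectively,
$$L(1,f)\ge(e^\gamma t)^2\qquad\text{and}\qquad L(1,f)\le(6\pi^{-2}e^\gamma t)^{-2},\tag{1.1}$$
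where $\gamma$ is Euler's constant. Let $\mathbb P_k$ be the probability measure on ${\rm H}_k^*(1)$ proportional to the harmonic weights $\omega_f:=\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$, and let $\mathbb E_k$ be its expectation. The $\mathbb P_k$-probabilities of the events (1.1) are denoted by $\widetilde F_k(t)$ and $\widetilde G_k(t)$. We write $\log_j$ for the $j$th iterate of the logarithm.

The first conjecture of Montgomery & Vaughan [15] on $L(1,\chi_d)$ was settled by Granville & Soundararajan [6]. Its analogue here predicts that $-\log F_k(\log_2k)$ and $-\log G_k(\log_2k)$ have order $(\log k)/\log_2k$. The closest results are these.

(i) Lau & Wu [13] obtained the predicted upper bounds for $F_k$ and $G_k$.

(ii) Liu, Royer & Wu ([14], Theorem 1) evaluated $\log\widetilde F_k(t)$ and $\log\widetilde G_k(t)$, with relative error $O(1/t)$, for
$$t\le T(k):=\log_2k-\tfrac52\log_3k-\log_4k-3C_0,$$
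where $C_0$ is a large constant. They start from the complex moments of $L(1,f)$, which rest on the zero-density theorem of [12], and invert them by the saddle-point method.

(iii) Lamzouri [10] treated general random Euler products by real moments, with relative error $O(1/\sqrt t)$. Xiao [17] refined this method and recovered the error $O(1/t)$ for $t\le\log_2k-\log_3k-\log_4k-O(1)$, also for other levels and for low symmetric powers. The arithmetic input is again a zero-density theorem.

Put
$$g(u):=\log\Big(\frac2\pi\int_0^\pi e^{2u\cos\theta}\sin^2\theta\,d\theta\Big),\qquad
\gamma_0:=\frac12\int_0^1\frac{g'(u)}u\,du+\frac12\int_1^\infty\frac{g'(u)-2}u\,du.\tag{1.2}$$
This is the constant $\gamma_0$ of [14], (1.24).

**Theorem 1.** *There is an absolute constant $C>0$ such that*
$$\widetilde F_k(t)=\exp\bigg\{-\frac{2e^{t-\gamma_0}}t\bigg(1+O\Big(\frac1t\Big)\bigg)\bigg\}\tag{1.3}$$
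*uniformly for even $k\ge16$ and $1\le t\le\log_2k-\log_3k-C$. Consequently, for fixed $C_0$ there are $c_1,c_2>0$ such that, for large $k$,*
$$e^{-c_1(\log k)/\{(\log_2k)^{7/2}\log_3k\}}\le F_k(T(k))\le e^{-c_2(\log k)/\{(\log_2k)^{7/2}\log_3k\}}.\tag{1.4}$$
*Both statements remain true with $\widetilde G_k,G_k$ in place of $\widetilde F_k,F_k$.*

**Remark 1.** (i) The factor 2 in (1.3) is missing from formula (1.9) of the arXiv version of [14], owing to a slip in evaluating a constant. The leading coefficient there is $a_1=\int_0^\infty(h(u)/u)'\,du$, where $h(u)=g(u)-2u\mathbf 1_{u\ge1}$. It is taken to be 1, but it equals $h(1-)-h(1+)=2$. Thus $\gamma_0$ must be read as $\gamma_0-\log2$ in that formula. This corrected value is the constant $A_1$ found for the same random model in [10], Theorem 2.

(ii) With this correction, Theorem 1 contains Theorem 1 of [14]. The extra factor $1+\Delta_k(t)$ allowed there can be taken equal to 1, and our range includes $1\le t\le T(k)$ once $3C_0\ge C+4$.

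From now on $k$ is large. We treat both tails together by fixing a sign $\varepsilon=\pm1$, with $B:=e^\gamma$ if $\varepsilon=1$ and $B:=6\pi^{-2}e^\gamma$ if $\varepsilon=-1$. Set
$$y:=(\log k)^{100},\qquad L(s,f;y):=\prod_{p\le y}\big(1-\lambda_f(p)p^{-s}+p^{-2s}\big)^{-1},\qquad Z(f):=\varepsilon\log L(1,f;y).$$
The first of two auxiliary theorems reduces the problem to the distribution of $Z$.

**Theorem 2.** *Outside a set of $\mathbb P_k$-measure $O(k^{-1/60})$, we have*
$$L(1,f)=L(1,f;y)\{1+O(1/\log k)\}.$$

Such statements are usually proved by studying $\log L(s,f)$, which requires control of the zeros. We study instead the entire function $L(s,f)/L(s,f;y)$. Its Dirichlet series is supported on integers with no prime factor $\le y$. These have so few factorisations that a trivial estimate of high moments suffices.

Following Cogdell & Michel [2], we model the $\lambda_f(p)$ by independent copies $X_p$ of $X=2\cos\theta$, where $\theta$ has density $(2/\pi)\sin^2\theta$ on $[0,\pi]$. For real $s$, put
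$$\phi(s):=\log\mathbb E\prod_{p\le y}\big(1-X_p/p+p^{-2}\big)^{-\varepsilon s}.$$

**Theorem 3.** *There is an absolute constant $c>0$ such that, for large $k$,*
$$\tfrac12e^{\phi(s)}\le\mathbb E_k\,e^{sZ}\le2e^{\phi(s)}\qquad(16\le s\le c\log k/\log_2k).$$

Theorem 1 follows from these two results, the convexity of $\phi$, and one asymptotic formula for $\phi'$. No higher derivative of $\phi$ has to be estimated.

**Remark 2.** (i) Reading a tail from neighbouring real moments of a short Euler product is the method of Granville & Soundararajan [7]; see also [5], [10], [17]. The nearest version to § 6 is the three-moment argument of Dong & Wang [3] for $L(1,\chi_d)$. They too obtain the analogue of (3.2) by integration. The local comparison at the start of the proof of Lemma 3.1 follows [14], § 4.

(ii) High moments of sums over integers without small prime factors were used for character sums by Bober, Goldmakher, Granville & Koukoulopoulos [1] and by Lamzouri [11]. Multiplying by a mollifier in order to avoid zeros is the idea of Radziwiłł & Soundararajan's proof of Selberg's central limit theorem [16]. Our § 5 combines these two ideas.

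(iii) We do not reprove the finer results on the random model in [14] (Theorems 2–4 and Corollary 5), since they are not needed for the main theorem.

## § 2. Preliminary lemmas

Besides the prime number theorem, we use the following standard facts. As usual, $d(n)$ counts the divisors of $n$, and $\Omega(n)$ counts its prime factors with multiplicity.

*Hecke relations and Deligne's bound.* The function $\lambda_f$ is multiplicative, $\lambda_f(p)\in[-2,2]$, and $\lambda_f(p^j)=U_j(\lambda_f(p))$, where $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. In particular $|\lambda_f(n)|\le d(n)$.

*Petersson's formula* ([9], Corollary 2.2). For all $n\ge1$,
$$\sum_f\omega_f\lambda_f(n)=\mathbf 1_{n=1}+O\big(k^{-5/6}n^{1/4}\log 2n\big).\tag{2.1}$$

*The convexity bound* ([8], § 5.2). The function $L(s,f)$ is entire, and for $\delta>0$,
$$L(\sigma+i\tau,f)\ll_\delta(k+|\tau|)^{\max(0,1-\sigma)+\delta}\qquad(\sigma\ge\tfrac12).\tag{2.2}$$

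*The size of the weights* ([4] for the upper bound; see [17], Lemma 2.2, for the lower one):
$$k^{-1}(\log k)^{-3}\ll\omega_f\ll k^{-1}\log k.\tag{2.3}$$
As in [14], this last fact serves only to remove the weights in (1.4).

Define $X(n):=\prod_{p^j\|n}U_j(X_p)$.

**Lemma 2.1.** *Let $n=n_1\cdots n_r$ and $0\le\alpha\le\frac14$. Then, with an absolute implied constant,*
$$\mathbb E_k\prod_i\lambda_f(n_i)=\mathbb E\prod_iX(n_i)+O\big(2^{\Omega(n)}(n/k^3)^\alpha\big).$$
*The main term lies in $[0,2^{\Omega(n)}]$ and vanishes unless $n$ is squarefull.*

*Proof.* The identities $U_iU_j=\sum_{0\le l\le\min(i,j)}U_{i+j-2l}$ give numbers $b_m\ge0$ such that
$$\prod_i\lambda_f(n_i)=\sum_{m\mid n}b_m\lambda_f(m),\qquad\prod_iX(n_i)=\sum_{m\mid n}b_mX(m).$$
Setting every $X_p=2$ shows that $\sum b_md(m)=\prod d(n_i)\le2^{\Omega(n)}$.

For $m>1$ we have $\mathbb EX(m)=0$ and $\mathbb E_k\lambda_f(m)\ll d(m)(m/k^3)^\alpha$. The latter comes from (2.1) if $m\le k^3$, and from Deligne's bound otherwise. This proves the formula, with main term $b_1$. If $p\,\|\,n$, then $\prod X(n_i)$ is $X_p$ times a variable independent of $X_p$, so its mean is zero. $\square$

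**Lemma 2.2.** *Let $\ell:[-2,2]\to\mathbb R$ satisfy $0\le\ell'\le2$, and put $\psi(u):=\log\mathbb Ee^{u\ell(X)}$. Then $\psi$ is convex, and*
$$0\le\ell(2)-\psi'(u)\ll(\log 2u)/u\qquad(u\ge1).$$

*Proof.* The numbers $\psi'(u)$ and $\psi''(u)$ are the mean and variance of $\ell(X)$ under the probability measure weighted by $e^{u\ell(X)}$. Hence $\psi$ is convex and, as $\psi(0)=0$, we have $\psi(u)/u\le\psi'(u)\le\ell(2)$. The event $X\ge2-1/u$ has probability $\gg u^{-3/2}$, so $\psi(u)\ge u\ell(2)-O(\log2u)$. $\square$

## § 3. Estimate of $\phi'(s)$

We express $\phi'$ as an average of Mertens sums.

**Lemma 3.1.** *We have*
$$\phi'(s)=2\log(B\log s)+\frac{2\gamma_0}{\log s}+O\Big(\frac1{(\log s)^2}\Big)\qquad(4\le s\le\sqrt y),\tag{3.1}$$
$$s\phi'(s)-\phi(s)=\frac{2s}{\log s}+O\Big(\frac s{(\log s)^2}\Big)\qquad(16\le s\le\sqrt y).\tag{3.2}$$

*Proof.* Since $X$ is symmetric, $\phi=\sum_{p\le y}\phi_p$, where
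$$\phi_p(s):=\log\mathbb Ee^{s\ell_p(X)},\qquad\ell_p(x):=-\varepsilon\log(1-\varepsilon x/p+p^{-2})=x/p+O(p^{-2}).$$
We have $\ell_p'(x)=(p+1/p-\varepsilon x)^{-1}\in(0,2]$. So Lemma 2.2 applies to $\phi_p$, as it does to $g(u)=\log\mathbb Ee^{uX}$. In particular $\phi$ is convex. Note also that $g'(0)=0$ and $0\le g''\le4$.

We compare $\phi_p'(s)$ with $\frac12\ell_p(2)g'(s/p)$. For $p\le s^{2/3}$, both equal $\ell_p(2)+O((\log s)/s)$ by Lemma 2.2. For $p>s^{2/3}$, we have $e^{s\ell_p(x)}=e^{sx/p}e^{O(s/p^2)}$, so both equal $g'(s/p)/p+O(p^{-2}+sp^{-3})$. Finally $\sum_{p>y}\ell_p(2)g'(s/p)\ll s/y$. Summing, we get
$$\phi'(s)=\frac12\sum_p\ell_p(2)g'(s/p)+O(s^{-1/4})=\int_0^\infty M(s/u)\,d\nu(u)+O(s^{-1/4}),\tag{3.3}$$
where
$$d\nu(u):=\tfrac12g''(u)\,du,\qquad M(x):=\sum_{p\le x}\ell_p(2)=-2\varepsilon\sum_{p\le x}\log(1-\varepsilon/p).$$

By Lemma 2.2, $\nu$ is a probability measure on $(0,\infty)$ with $\nu([u,\infty))\ll(\log2u)/u$ for $u\ge1$. Its density is bounded, so $\int|\log u|^3\,d\nu<\infty$. Integration by parts in (1.2) gives $\int\log u\,d\nu=-\gamma_0$.

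The prime number theorem yields $M(x)=2\log(B\log x)+O((\log x)^{-2})$ for $x\ge2$. Hence, for $|\log u|\le\frac12\log s$,
$$M(s/u)=2\log(B\log s)-\frac{2\log u}{\log s}+O\Big(\frac{1+|\log u|^3}{(\log s)^2}\Big).$$
The same formula holds for all other $u>0$, because each explicit term is then $\ll|\log u|\ll|\log u|^3/(\log s)^2$. Integrating it in (3.3) gives (3.1).

For (3.2), write
$$s\phi'(s)-\phi(s)=s\int_0^1\{\phi'(s)-\phi'(vs)\}\,dv.$$
If $v\ge s^{-1/2}$, then (3.1) shows that the integrand equals
$$-\frac{2\log v}{\log s}+O\Big(\frac{1+(\log v)^2}{(\log s)^2}\Big).$$
If $v<s^{-1/2}$, it lies between $0$ and $\phi'(s)-\phi'(0)\ll\log s$, since $\phi'(0)=\sum_{p\le y}\mathbb E\ell_p(X)\ll1$. Now (3.2) follows from $\int_0^1\log v\,dv=-1$. $\square$

## § 4. Proof of Theorem 3

With $q_p:=p+1/p\ge5/2$, we have
$$e^{sZ(f)}=\prod_{p\le y}(1+p^{-2})^{-\varepsilon s}\big(1-\lambda_f(p)/q_p\big)^{-\varepsilon s}.$$
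Expand this as an absolutely convergent power series in the $\lambda_f(p)$. We apply Lemma 2.1 to each monomial, taking $\alpha:=1/\log y$ as in Rankin's trick. The main terms add up to $e^{\phi(s)}$, and the error for $\prod\lambda_f(p)^{j_p}$ is $\ll k^{-3\alpha}\prod(2p^\alpha)^{j_p}$.

The Taylor coefficients of $(1-z)^{-\varepsilon s}$ are bounded in absolute value by those of $(1-z)^{-s}$. Also $2p^\alpha/q_p\le5/6$ for large $k$, and $p^\alpha=1+O(\alpha\log p)$ for $p\le y$. Mertens' estimates therefore give
$$\mathbb E_ke^{sZ}-e^{\phi(s)}\ll k^{-3\alpha}e^{O(s)}\prod_{p\le y}\Big(1-\frac{2p^\alpha}{q_p}\Big)^{-s}=k^{-3\alpha}(\log y)^{2s}e^{O(s)}.$$
Lemma 3.1 shows that $e^{\phi(s)}=(\log s)^{2s}e^{O(s)}$. Using $\log z\le z$ with $z=\log y/\log s\ge1$, we obtain
$$e^{-\phi(s)}\,\mathbb E_ke^{sZ}-1\ll\exp\Big\{-\frac{3\log k}{100\log_2k}+O\Big(\frac{s\log y}{\log s}\Big)\Big\}.$$
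As $s/\log s$ is increasing, $s\log y/\log s\le200c\log k/\log_2k$ throughout the stated range when $k$ is large. So the right-hand side tends to 0 uniformly if $c$ is small enough. $\square$

## § 5. Proof of Theorem 2

Let $\sum^\flat$ denote a sum over integers with no prime factor $\le y$. The function $R(s):=L(s,f)/L(s,f;y)$ is entire, and equals $\sum^\flat\lambda_f(n)n^{-s}$ for $\Re s>1$. We must show that $R(1)=1+O(1/\log k)$ for most $f$.

*1° Truncation.* Put $\eta:=1/200$ and $x:=k^{5/4}$. For $\Re w\ge-\eta$,
$$|L(1+w,f;y)|^{-1}\le\prod_{p\le y}(1+p^{\eta-1})^2\le e^{O(y^\eta)}=e^{O(\sqrt{\log k})}.$$
Thus $R(1+w)\ll(k+|w|)^{9\eta/8}$ by (2.2). Moving the line of integration to $\Re w=-\eta$, we find
$$\sum_{n\le x}{}^{\!\flat}\ \frac{\lambda_f(n)}n\Big(1-\frac nx\Big)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}R(1+w)\frac{x^w\,dw}{w(w+1)}=R(1)+O(k^{-\eta/8}).$$
Hence, for every $f$,
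$$R(1)=1+\sum_NS_N+O(k^{-\eta/8}),\qquad S_N:=\sum_{N<n\le\min(2N,x)}{}^{\!\flat}\ \frac{\lambda_f(n)}n\Big(1-\frac nx\Big),\tag{5.1}$$
where $N$ runs over the $O(\log k)$ numbers $y,2y,4y,\dots$ that are less than $x$.

*2° Moments of a block.* Given $N$, let $r$ be the largest even integer with $(2N)^r\le4x^2$. Then $r\ge2$ and $2r\le\log k$. Moreover $N^{4r}\ge(2N)^{r+2}>x^2$, so $N^r>k^{5/8}$.

Expand $S_N^r$. Each product $n=n_1\cdots n_r$ that occurs satisfies $N^r<n\le4k^{5/2}$, whence $(n/k^3)^{1/4}\ll n^{-1/20}$. It occurs at most $r^{\Omega(n)}$ times. Since all its prime factors exceed $y$,
$$(2r)^{\Omega(n)}\le y^{\Omega(n)/100}\le n^{1/100}.$$
There are $O(\sqrt z)$ squarefull integers up to $z$. So Lemma 2.1 with $\alpha=\frac14$ gives
$$\mathbb E_kS_N^r\ll\sum_{n>N^r}n^{-99/100}\big(\mathbf 1_{n\text{ squarefull}}+n^{-1/20}\big)\ll N^{-r/25},$$
with absolute implied constants. As $S_N$ is real and $r$ is even, Markov's inequality yields
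$$\mathbb P_k\big(|S_N|>N^{-1/100}\big)\ll N^{-3r/100}\le k^{-3/160}.$$

The union of these events has measure $\ll k^{-3/160}\log k\ll k^{-1/60}$. Outside it, $\sum_N|S_N|\ll y^{-1/100}=1/\log k$, and the theorem follows from (5.1). $\square$

## § 6. Proof of Theorem 1

Let $Q(t)$ be $\widetilde F_k(t)$ if $\varepsilon=1$, and $\widetilde G_k(t)$ if $\varepsilon=-1$. Suppose first that $t_0\le t\le\log_2k-\log_3k-C_1$, where $t_0$ and $C_1$ are large absolute constants. This forces $k$ to be large. Put
$$V:=2\log(Bt),\qquad\kappa:=e^{t-\gamma_0},\qquad s_j:=\kappa(1+j/t)\quad(0\le j\le\sqrt t).$$
Outside the exceptional set of Theorem 2, we have $L(1,f)>0$ and $|\varepsilon\log L(1,f)-Z(f)|\le t^{-2}$. Therefore
$$\mathbb P_k(Z\ge V+t^{-2})-O(k^{-1/60})\le Q(t)\le\mathbb P_k(Z\ge V-t^{-2})+O(k^{-1/60}).\tag{6.1}$$

All the $s_j$ lie in the ranges of Theorem 3 and Lemma 3.1, and $\log s_j=t-\gamma_0+(j+O(1))/t$. So (3.1) and (3.2) give
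$$\phi'(s_j)=V+\frac{2j+O(1)}{t^2},\qquad\phi(s_j)-s_jV=-\frac{2\kappa}t+O\Big(\frac{(j+1)\kappa}{t^2}\Big).\tag{6.2}$$

*1° Upper bound.* By Markov's inequality, Theorem 3 and (6.2) with $j=0$,
$$\mathbb P_k(Z\ge V-t^{-2})\le2e^{\phi(\kappa)-\kappa V+\kappa/t^2}=e^{-2\kappa/t+O(\kappa/t^2)}.\tag{6.3}$$

*2° Lower bound.* Fix a large absolute integer $K$, and take $t_0\ge(K+1)^2$. Put
$$s:=s_K,\qquad\xi:=\kappa/t,\qquad a:=V+t^{-2},\qquad b:=V+3Kt^{-2}.$$
By (6.2) with $j=K\pm1$, we have $\phi'(s-\xi)\ge a+t^{-2}$ and $\phi'(s+\xi)\le b-t^{-2}$. The convexity of $\phi$ then gives
$$\phi(s-\xi)+\xi a\le\phi(s)-\kappa/t^3,\qquad\phi(s+\xi)-\xi b\le\phi(s)-\kappa/t^3.$$
Considering the cases $a\le Z\le b$, $Z<a$ and $Z>b$, we see that
$$e^{sZ}\le e^{sb}\mathbf 1_{Z\ge a}+e^{(s-\xi)Z+\xi a}+e^{(s+\xi)Z-\xi b}.$$
Taking expectations and applying Theorem 3 to the three moments, we obtain
$$\tfrac12e^{\phi(s)}\le e^{sb}\,\mathbb P_k(Z\ge a)+4e^{\phi(s)-\kappa/t^3}.$$
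For large $t_0$ the last term is at most $\frac14e^{\phi(s)}$. Hence, by (6.2),
$$\mathbb P_k(Z\ge V+t^{-2})\ge\tfrac14e^{\phi(s)-sb}=e^{-2\kappa/t+O(\kappa/t^2)}.\tag{6.4}$$

*3° Conclusion.* Since $\kappa\ll\log k/\log_2k$, the terms $O(k^{-1/60})$ in (6.1) are negligible beside the right-hand sides of (6.3) and (6.4). This proves (1.3) for both tails in the range considered.

Now take $C:=C_1+t_0$. If the range of Theorem 1 is not empty, the case $t=t_0$ has just been covered. For $1\le t\le t_0$ we then have $1\ge Q(t)\ge Q(t_0)\gg1$, which is all that (1.3) asserts there.

Finally, (2.3) gives $\omega_f/\omega_{f'}\ll(\log k)^4$ for any two forms $f,f'$. Hence $F_k(t)=\widetilde F_k(t)e^{O(\log_2k)}$ and $G_k(t)=\widetilde G_k(t)e^{O(\log_2k)}$. Since $T(k)\to\infty$ and
$$\frac{e^{T(k)}}{T(k)}\asymp\frac{\log k}{(\log_2k)^{7/2}\log_3k},$$
the choice $t=T(k)$ in (1.3) yields (1.4) and its analogue for $G_k$. $\square$
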